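\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\noindent
{\Large\bf A natural extension of diffusions with supercritical divergence-free drift to all starting points}\\[5mm]

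\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
SDEs with a divergence-free distributional drift in the supercritical regime have so far been solved for initial laws with a density. We solve them from every starting point when the drift lies in $L^q_tW^{-1,p}_x$ with $d/p+2/q<1$, and show that existence fails when $d/p+2/q>1$. Under a structural condition of the kind used for uniqueness with absolutely continuous initial laws, we obtain a strong Markov process on the whole space. Every solution follows this process after the initial instant. Uniqueness in law holds from almost every starting point, but not from all. In particular, the stochastic Lagrangian trajectories of any Leray--Hopf solution of the three-dimensional Navier--Stokes equations can be chosen to form a strong Markov process. The method is a natural extension of Markov processes that needs no Feller property.

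\section{Introduction and the main results}

The equation
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sqrt2\,dW_t,\qquad X_s=x\in\R^d,\quad d\ge2,
\end{equation}
can be solved for very rough drifts when $\dv b=0$. The known constructions use the invariance of Lebesgue measure, and beyond the scaling-critical case this restricts the initial condition. Write $b=\dv G$ with an antisymmetric matrix $G$. The critical case is that of $G$ bounded or in $L^\infty_t{\rm BMO}_x$. There the heat kernel has Gaussian bounds and the diffusion starts from every point; see Osada \cite{Os}, Qian and Xi \cite{QX}, and Feng and Zhao \cite{FZ}.

If $G$ is only in $L^q_tL^p_x$, the equation is supercritical. Hao and Zhang \cite{HZ} constructed weak solutions for $d/p+2/q<1$, provided the initial law has an $L^2$ density. Gr\"afner and Perkowski \cite{GP} proved existence and uniqueness of energy solutions, again for absolutely continuous initial laws. These works leave open whether the equation can be started from a prescribed point, and the restriction is still recorded in the recent paper \cite{CHZ}. For drifts that are functions, Zhang and Zhao \cite{ZZ} did construct solutions from every point, with the Markov property in an almost sure sense.

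The aim of this paper is to remove the restriction. We follow the idea of \emph{natural extension} of Beznea, C\^{\i}mpean and R\"ockner \cite{BCR}. One first has a Markov process on a set of good points. One then lets it start from the other points in such a way that it enters the good set at once and never leaves it. In \cite{BCR} the extension is found in a Ray-type completion, and in the applications there a strong Feller property singles it out. In our setting several solutions may issue from one point, so no such property is available. We work instead with the set of all entrance laws at a point. Nash's entropy method \cite{Na} shows that this set is nonempty and compact, and on a polar set of bad points we choose an extreme element. Right processes attached to a given solution of a Fokker--Planck equation are constructed, under a uniqueness hypothesis, in \cite{BCR26}. Our concern is with all starting points and with drifts that need not be functions.

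Subsection 1.1 contains the results on \eqref{sde}, Subsection 1.2 the general extension theorem behind them, and Subsection 1.3 a sharper result for time-independent drifts in the plane. The proofs are in Section 2. The Appendix collects the classical tools in the form we need.

\subsection{SDEs with supercritical divergence-free drift}

We work on the time interval $[0,1]$. For a matrix field we put $(\dv G)_j=\sum_i\partial_iG_{ij}$. The first hypothesis says that $b\in L^q_tW^{-1,p}_x$.

\medskip\noindent
{\bf Hypothesis 1.} $\dv b=0$ and $b=g+\dv G$, where the entries of $g$ and $G$ belong to $\LL:=L^q([0,1];L^p(\R^d))$, with $p,q<\infty$ and
\[
\kappa:=\frac12-\frac d{2p}-\frac1q>0 .
\]

By Sobolev embedding this covers the classes $L^q_tH^{\alpha,p}_x$ of \cite{HZ}, with $-1\le\alpha\le0$ and $d/p+2/q<2+\alpha$, whenever $q>2$ and $p<\infty$.

Extend $b$ by zero in time, and let a subscript $n$ denote mollification in space and time. Then $b_n=g_n+\dv G_n$ is divergence free and lies in $C_b^\infty$, the space of smooth functions that are bounded with all their derivatives. Let $X$ be the coordinate process on $\Omega=C([0,1];\R^d)$ and $\F_t=\sigma(X_r:r\le t)$. Let $P^n_{s,\nu}$ be the law of the solution with drift $b_n$ and $X_s\sim\nu$, the path being constant on $[0,s]$. We write $P^n_{s,x}$ if $\nu=\delta_x$. A \emph{test function} is a smooth function of $(t,x)$ whose derivatives of order at least one are bounded.

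\begin{defi}\label{def:sol}
A probability $Q$ on $\Omega$ is a \emph{solution starting at time $s$} if the paths are a.s.\ constant on $[0,s]$, and for each $a\in(s,1)$ there is $C_a$ such that the following hold.
\begin{enumerate}[\rm(S1)]
\item For $t\ge a$, $X_t$ has a density bounded by $C_a$.
\item For $a'\in(a,1]$ and $f\in C_b^\infty$,
\[
\E_Q\sup_{a\le t\le a'}\Big|\int_a^tf(r,X_r)\,dr\Big|\le C_a\|f\|_{L^2([a,a'];H^{-1})}.
\]
\item For each test function $\varphi$, the limit below exists in probability, uniformly in $t\in[a,1]$, and
\[
\varphi(t,X_t)-\varphi(a,X_a)-\lim_n\int_a^t(\partial_r+\Delta+b_n\cdot\nabla)\varphi(r,X_r)\,dr
\]
is a continuous martingale with quadratic variation $2\int_a^t|\nabla\varphi|^2(r,X_r)\,dr$.
\end{enumerate}
If $X_s=x$ a.s., we call $Q$ a solution \emph{from $(s,x)$}.
\end{defi}

These are conditions of energy solution type, as in \cite{GP}, imposed only after each positive time. This makes the uniqueness statements below stronger. The solutions we construct satisfy the equation from the initial time on.

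\begin{thmI}
Assume Hypothesis 1 and let $(s,x)\in[0,1)\times\R^d$. The sequence $(P^n_{s,x})_n$ is tight, and each limit point $Q$ is a solution from $(s,x)$ with the following properties.
\begin{enumerate}[(i)]
\item {\rm(S3)} holds with $a=s$. In particular there is a Brownian motion $W$ such that
\[
X_t=x+\lim_n\int_s^tb_n(r,X_r)\,dr+\sqrt2\,(W_t-W_s),\qquad s\le t\le1,
\]
the limit being in $L^1(Q;C([s,1];\R^d))$.
\item $X_t$ has a density bounded by $C(t-s)^{-d/2}$, and $\E_Q\sup_{s\le r\le t}|X_r-x|\le C(t-s)^{\kappa/2}$. The constant $C$ does not depend on $s$, $x$, $t$ or $Q$.
\end{enumerate}
\end{thmI}

For the Markov property and uniqueness we add a condition of the kind used in \cite{HZ,GP} for absolutely continuous initial laws.

\medskip\noindent
{\bf Hypothesis 2.} $b=b^1+b^2$, where $b^1\in L^2([0,1]\times\R^d)$ and, for some $K$ and a.e.\ $t$,
\[
|\langle b^2(t)\cdot\nabla\varphi,\psi\rangle|\le K\|\varphi\|_{H^1}\|\psi\|_{H^1},\qquad\varphi,\psi\in C_c^\infty(\R^d).
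\]

For example, $b^2$ may be the sum of a bounded field and the divergence of an antisymmetric matrix in $L^\infty_t{\rm BMO}_x$ \cite{MV}. Stopping times below are those of $(\F_{t+})$.

\begin{thmII}
Assume Hypotheses 1 and 2. There is a Borel family $(\PP_{s,x})_{(s,x)\in[0,1]\times\R^d}$, where $\PP_{s,x}$ is a solution from $(s,x)$, such that the following hold.
\begin{enumerate}[(i)]
\item The family is strong Markov: under $\PP_{s,x}$, for every stopping time $\tau$ with values in $[s,1]$, the conditional law of $X_{\cdot\vee\tau}$ given $\F_{\tau+}$ is $\PP_{\tau,X_\tau}$.
\item Every solution $Q$ from any $(s,x)$ has the properties (i) and (ii) of Theorem I. Under $Q$, the conditional law of $X_{\cdot\vee\tau}$ given $\F_{\tau+}$ is $\PP_{\tau,X_\tau}$ on $\{\tau>s\}$.
\item For Lebesgue almost every $(s,x)$, $\PP_{s,x}$ is the only solution from $(s,x)$, and $P^n_{s,x}\to\PP_{s,x}$ weakly.
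\end{enumerate}
If $b^2=0$, then {\rm(S2)} follows from the other conditions for a solution from $(s,x)$.
\end{thmII}

By (ii), two solutions can differ only in the way they leave the initial point. The next result shows that the range of exponents in Theorem I cannot be enlarged past the line $\kappa=0$, and that ``almost every'' in Theorem II cannot be replaced by ``every''.

\begin{prop}\label{prop:sharp}
Let $d\ge2$ and $1\le p,q<\infty$.
\begin{enumerate}[(i)]
\item If $d/p+2/q>1$, there is a divergence-free $b=\dv G$ with $G\in\LL$, smooth for $t>0$, for which no continuous process with $X_0=0$ solves the SDE on $(0,1]$.
\item If $d/p+2/q<1$, there is a drift satisfying Hypotheses 1 and 2 with two different solutions from $(0,0)$.
\end{enumerate}
\end{prop}

Both examples use a small region that the flow transports rigidly, a device known from the regularity theory of passive scalars; compare \cite{AD}. Part (ii) is included for completeness, as related examples are in \cite{SVZ,Zh}.

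\begin{rem}
We do not treat the line $d/p+2/q=1$. We also do not know whether a strong Markov family exists under Hypothesis 1 alone, except in the case of Subsection 1.3.
\end{rem}

\noindent
{\bf A concrete example: Leray--Hopf velocity fields.}
For these fields, existence from every point and the almost sure Markov property are in \cite{ZZ}, and uniqueness of trajectories for almost every initial point is studied in \cite{Ga}.

\begin{coro}
Let $d=3$ and let $b\in L^\infty([0,1];L^2(\R^3))$ be divergence free, for instance a Leray--Hopf solution of the Navier--Stokes equations. Then there is a strong Markov family of weak solutions of \eqref{sde}, in the classical sense, from all starting points.
\end{coro}

\begin{proof}
Put $g=(1-\Delta)^{-1}b$ and $G=-\nabla g$. Both lie in $L^\infty_tL^6_x$, so Hypothesis 1 holds with $p=6$ and any finite $q>4$. Hypothesis 2 holds with $b^2=0$. By the density bound, under $\PP_{s,x}$,
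\[
\E\int_s^1|b-b_n|(t,X_t)\,dt\le C\int_s^1(t-s)^{-3/4}\|b(t)-b_n(t)\|_2\,dt\longrightarrow0 .
\]
So the drift term in Theorem I is the Lebesgue integral of $b(r,X_r)$.
\end{proof}

\subsection{A natural extension through entrance laws}

Here $E$ is a Polish space, $\Omega=C([0,1];E)$, and $\D\subset C_b(E)$ is a countable set that separates probability measures. For each $f\in\D$ and each rational $t\in(0,1]$ we are given a bounded Borel function $u^{f,t}$ on $[0,t)\times E$. It is meant to be the expectation of $f(X_t)$ as a function of the starting point, but we assume nothing about its value at any individual point.

\begin{defi}
A probability $Q$ on $\Omega$ is an \emph{entrance law at $(s,x)$} if $X=x$ on $[0,s]$ a.s.\ and
\begin{equation}\label{entr}
\E_Q[f(X_t)\mid\F_r]=u^{f,t}(r,X_r)\qquad\text{for all $f\in\D$ and all rationals $s<r<t\le1$}.
\end{equation}
The set of these laws is denoted by $\C(s,x)$.
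\end{defi}

\noindent
{\bf (E)} The following two conditions hold.
\begin{enumerate}[(i)]
\item Each $\C(s,x)$ is nonempty. If $(s_k,x_k)\to(s,x)$ and $Q_k\in\C(s_k,x_k)$, then a subsequence of $(Q_k)$ converges weakly to an element of $\C(s,x)$.
\item For $Q\in\C(s,x)$, each process $r\mapsto u^{f,t}(r,X_r)$ is $Q$-a.s.\ right continuous on $(s,t)$.
\end{enumerate}

\begin{thm}\label{thm:ext}
Assume {\rm(E)}. There are a Borel set $M\subset[0,1]\times E$ and a Borel family $\PP_{s,x}\in\C(s,x)$ with the following properties.
\begin{enumerate}[(i)]
\item If $(s,x)\in M$, then $\E_{\PP_{s,x}}f(X_t)=u^{f,t}(s,x)$ for all $f\in\D$ and all rational $t>s$.
\item The complement of $M$ is polar: for every $(s,x)$ and $Q\in\C(s,x)$, $Q$-a.s.\ $(r,X_r)\in M$ for all $r\in(s,1]$.
\item For $Q\in\C(s,x)$ and every stopping time $\tau$ with values in $[s,1]$, the conditional law of $X_{\cdot\vee\tau}$ given $\F_{\tau+}$ is $\PP_{\tau,X_\tau}$ on $\{\tau>s\}$.
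\item $\F_{s+}$ is trivial under $\PP_{s,x}$, and the family $(\PP_{s,x})$ is strong Markov.
\end{enumerate}
\end{thm}

In the terminology of \cite{BCR}, the space-time process is a natural extension of its restriction to $M$. The link between extreme entrance laws and the zero--one law is classical; see Dynkin \cite{Dy}.

\subsection{Time-independent drifts in the plane}

In this case Hypothesis 2 is not needed, and one obtains a Feller process. Here $b_n$ is the mollification in space only, and $P^n_\nu$ is the corresponding law on $C([0,\infty);\R^2)$.

\begin{thm}\label{thm:plane}
Let $b\in W^{-1,p}(\R^2)$, $2<p<\infty$, be divergence free. Every subsequence has a further subsequence along which $P^n_x$ converges for every $x\in\R^2$. The limits form a Feller process, and on $[0,1]$ they are solutions with the properties listed in Theorem I. If $P^n_\nu$ converges for each $\nu$ with a bounded density, then $P^n_x$ converges for every $x$.
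\end{thm}

The proof uses the observation of \cite{SSSZ} that in the plane the maximum principle and the energy bound together give a modulus of continuity.

\section{Proofs of the results from Section 1}

\subsection{Proof of the result from Subsection 1.2}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We begin with two observations.

\medskip\noindent
(1) \emph{The law of $X_r$, for a rational $r$, and the relations \eqref{entr} at the rational times $\ge r$ determine the law of $X_{\cdot\vee r}$.} Indeed, for rationals $r=r_0<\dots<r_k<t$, they prescribe the integral of each $f\in\D$ under the conditional law of $X_t$ given $X_{r_0},\dots,X_{r_k}$. We conclude by induction on $k$ and continuity of paths. In particular, two elements of $\C(s,x)$ with the same marginals at rational times coincide.

\medskip\noindent
(2) \emph{$\C(s,x)$ is convex, and it contains $Q(\,\cdot\mid\Gamma)$ whenever $Q\in\C(s,x)$, $\Gamma\in\F_{s+}$ and $Q(\Gamma)>0$.} This is immediate from \eqref{entr}.

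\medskip
Call $Q\in\C(s,x)$ \emph{good} if, for all $f\in\D$ and all rational $t>s$,
\begin{equation}\label{good}
u^{f,t}(r,X_r)\longrightarrow u^{f,t}(s,x)\quad\text{$Q$-a.s.\ as $r\downarrow s$ along the rationals}.
\end{equation}
Then $\E_Qf(X_t)=u^{f,t}(s,x)$ by \eqref{entr}. By (1), there is at most one good law at $(s,x)$. Conditioning it on an event of $\F_{s+}$ gives a good law again, so $\F_{s+}$ is trivial under it.

Let $M$ be the set of points that have a good law, and let $\PP_{s,x}$ be that law. The set of triples $(s,x,Q)$ with $Q$ good at $(s,x)$ is Borel, and its projection to $(s,x)$ is injective. By the Lusin--Souslin theorem, $M$ is Borel and $\PP_{s,x}$ is a Borel function on $M$. This proves (i). Note that $\{1\}\times E\subset M$.

For $(s,x)\notin M$ let $\PP_{s,x}$ be the extreme point of $\C(s,x)$ given by Lemma \ref{lem:select}. By (2) and extremality, $\F_{s+}$ is trivial under this law as well.

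Now let $Q\in\C(s,x)$, let $\tau$ be a stopping time with values in $[s,1]$, and let $Q_\omega$ be a regular conditional law of $X_{\cdot\vee\tau}$ given $\F_{\tau+}$. Take rationals $r<t$, an event $\Gamma\in\F_{\tau+}$ and a bounded $\F_r$-measurable function $\Phi$. The variable $1_{\Gamma\cap\{\tau<r\}}\Phi(X_{\cdot\vee\tau})$ is $\F_r$-measurable. So by \eqref{entr} it is orthogonal to $f(X_t)-u^{f,t}(r,X_r)$. Letting $r,t,f,\Phi$ range over countable families, we get
\[
Q_\omega\in\C\big(\tau(\omega),X_\tau(\omega)\big)\quad\text{for $Q$-a.e.\ }\omega .
\]
By (E)(ii), on $\{s<\tau<t\}$ we have $u^{f,t}(r,X_r)\to u^{f,t}(\tau,X_\tau)$ a.s.\ as $r\downarrow\tau$. Hence $Q_\omega$ is good for a.e.\ $\omega\in\{\tau>s\}$. On this event, therefore, $(\tau,X_\tau)\in M$ and $Q_\omega=\PP_{\tau,X_\tau}$. This proves (iii).

The set $\{(r,\omega):r>s,\ (r,X_r(\omega))\notin M\}$ is optional, and we have just seen that the graph of any stopping time a.s.\ avoids it. The section theorem \cite[IV.84]{DM} gives (ii). Finally, under $\PP_{s,x}$ the event $\{\tau=s\}\in\F_{s+}$ has probability $0$ or $1$. The strong Markov property follows from (iii) in the first case, and from the triviality of $\F_{s+}$ in the second.
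\end{proof}

\subsection{Proofs of the results from Subsection 1.1}

Hypothesis 1 is in force until the proof of Proposition \ref{prop:sharp}. It implies $p>d\ge2$ and $q>2$. Put $\gamma=\kappa/2$ and $\ell(h)=\sqrt{\log(e/h)}$. Constants $C$ do not depend on $n$, $s$ or the initial law.

The first lemma combines Nash's moment argument \cite{Na} with the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Nash's argument was applied to unbounded stream tensors, for random walks in random environment, by T\'oth \cite{To}.

\begin{lem}\label{lem:est}
Under $P^n_{s,\nu}$, for $s<a<a'\le1$, $0<h\le1-s$, $2\le m<\infty$, and $f=f_0+\dv F$ with $f_0,F\in C_b^\infty$, we have
\begin{align}
&X_a\text{ has a density bounded by }C(a-s)^{-d/2},\label{e1}\\
&\E\sup_{a\le t\le a'}\Big|\int_a^t\dv F(r,X_r)\,dr\Big|\le C\ell(a-s)\Big(\E\int_a^{a'}|F|^2(r,X_r)\,dr\Big)^{1/2},\label{e2}\\
&\E\sup_{a\le t\le a'}\Big|\int_a^tf(r,X_r)\,dr\Big|\le C\ell(a-s)(a-s)^{-\frac d{2m}}\big\||f_0|+|F|\big\|_{L^2([a,a'];L^m)},\label{e3}\\
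&\E\sup_{s\le t\le s+h}\Big|\int_s^tf(r,X_r)\,dr\Big|\le Ch^\gamma\big\||f_0|+|F|\big\|_{\LL},\label{e4}\\
&\E\sup_{s\le t\le s+h}|X_t-X_s|\le Ch^\gamma.\label{e5}
\end{align}
\end{lem}

\begin{proof}
By Jensen's inequality we may take $\nu=\delta_x$. The bound \eqref{e1} is \eqref{nash}. Let $\rho_t$ be the density of $X_t$ and $\Ent(t)=\int\rho_t\log\rho_t$. Put
\[
\mathfrak m=\E\sup_{s\le t\le1}|X_t-x|,
\]
which is finite because $b_n$ is bounded.

By \eqref{e1}, $\Ent(a)\le C\ell(a-s)^2$. The relative entropy of $\rho_1$ with respect to the probability density proportional to $\exp(-|y-x|/(1+\mathfrak m))$ is nonnegative. This gives $\Ent(1)\ge-d\log(1+\mathfrak m)-C$. By Lemma \ref{lem:LZ}, \eqref{e2} holds with $C$ replaced by $C\Lambda$, where $\Lambda=\sqrt{\log(e+\mathfrak m)}$.

For $r\ge a$, H\"older's inequality and \eqref{e1} give
\[
\E|F|^2(r,X_r)\le\|\rho_r\|_\infty^{2/m}\|F(r)\|_m^2\le C(a-s)^{-d/m}\|F(r)\|_m^2,
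\]
and likewise for $f_0$. This yields \eqref{e3} with the constant $C\Lambda$.

Apply \eqref{e3} with $m=p$ on the intervals $[s+h_j,s+2h_j]$, where $h_j=2^{-j}h$, $j\ge1$. On such an interval the norm of $L^2_tL^p_x$ is at most $h_j^{1/2-1/q}$ times that of $\LL$. Since
\[
\sum_j\ell(h_j)h_j^\kappa\le Ch^\gamma,
\]
we obtain \eqref{e4} with the constant $C\Lambda$. Taking for $f$ the components of $b_n$, and adding the Brownian part, we obtain \eqref{e5} with the constant $C\Lambda$.

For $h=1-s$ the last bound reads $\mathfrak m\le C\sqrt{\log(e+\mathfrak m)}$. Hence $\mathfrak m\le C$ and $\Lambda\le C$.
\end{proof}

A \emph{limit law at $(s,\nu)$} is a weak limit of laws $P^{n_k}_{s_k,\nu_k}$ with $n_k\to\infty$, $s_k\to s$ and $\nu_k\to\nu$ weakly.

\begin{prop}\label{prop:limit}
Every such sequence $(P^{n_k}_{s_k,\nu_k})$ is tight. Each limit law $Q$ at $(s,\nu)$ satisfies \eqref{e1}--\eqref{e5} and is a solution starting at time $s$. Moreover, {\rm(S3)} holds with $a=s$, and the limit there is in $L^1(Q;C([s,1]))$.
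\end{prop}

\begin{proof}
Write $Q_k=P^{n_k}_{s_k,\nu_k}$. By \eqref{e5} and the strong Markov property of the smooth diffusions,
\[
\E_{Q_k}|X_{(\tau+h)\wedge1}-X_\tau|\le Ch^\gamma
\]
for every stopping time $\tau$. Tightness follows from Aldous's criterion \cite[Section 16]{Bi}, since the paths are continuous.

The bounds \eqref{e1}, \eqref{e2} and \eqref{e5} pass to weak limits. They imply \eqref{e3} and \eqref{e4} as above. Condition (S1) follows from \eqref{e1}. Condition (S2) follows from \eqref{e3} with $m=2$, $f_0=(1-\Delta)^{-1}f$ and $F=-\nabla f_0$.

Let $\varphi$ be a test function. We have
\[
b_n\cdot\nabla\varphi=\big(g_n\cdot\nabla\varphi-G_n:\nabla^2\varphi\big)+\dv(G_n\nabla\varphi).
\]
So by \eqref{e4} the processes
\[
N^n_t=\varphi(t,X_t)-\varphi(s,X_s)-\int_s^t(\partial_r+\Delta+b_n\cdot\nabla)\varphi(r,X_r)\,dr
\]
converge in $L^1(Q;C([s,1]))$ to some $N$. Each $N^n$ is a continuous function of the path.

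Under $Q_k$, let $Z^k$ be the martingale part of $\varphi(t,X_t)$, normalized by $Z^k_s=0$. By It\^o's formula and \eqref{e4},
\[
\limsup_k\E_{Q_k}\sup_t|N^n_t-Z^k_t|\le C_\varphi\big(\|g_n-g\|_\LL+\|G_n-G\|_\LL\big),
\]
and the right side tends to $0$ as $n\to\infty$. By \cite[Theorem 3.2]{Bi}, $(X,Z^k)$ under $Q_k$ converges in law to $(X,N)$ under $Q$. The quadratic variations of the $Z^k$ are uniformly bounded, so all their moments are bounded. It follows that $N$ and $N^2-2\int_s^\cdot|\nabla\varphi|^2(r,X_r)\,dr$ are $Q$-martingales.
\end{proof}

\begin{proof}[Proof of Theorem I]
Apply Proposition \ref{prop:limit} with $s_k=s$ and $\nu_k=\delta_x$. Linear test functions and L\'evy's characterization give the Brownian motion in (i).
\end{proof}

From now on assume also Hypothesis 2. Choose a countable $\D\subset C_c^\infty(\R^d)$ such that every element of $C_c(\R^d)$ is a uniform limit of elements of $\D$ supported in a common compact set. For $f\in\D$ and rational $t\in(0,1]$, let $u_n=u_n^{f,t}$ be given by
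\[
u_n(r,y)=\E_{P^n_{r,y}}f(X_t),\qquad0\le r\le t .
\]
It is smooth with bounded derivatives and solves $(\partial_r+\Delta+b_n\cdot\nabla)u_n=0$. Since $\dv b_n=0$,
\begin{equation}\label{energy}
\|u_n(r)\|_2^2+2\int_r^t\|\nabla u_n\|_2^2=\|f\|_2^2 .
\end{equation}
The next lemma approximates the limit uniformly along paths by smooth functions, as in the theory of generalized Dirichlet forms \cite{St}.

\begin{lem}\label{lem:u}
There are an infinite set $\mathbb N'\subset\mathbb N$ and Borel functions $u=u^{f,t}$ with the following properties.
\begin{enumerate}[(i)]
\item $\nabla u\in L^2([0,t]\times\R^d)$, and $|u(r,y)|\le\min\{\|f\|_\infty,\,C(t-r)^{-d/2}\|f\|_1\}$ everywhere.
\item For rational $r<t$, $u_n(r)\to u(r)$ weakly in $L^2$ along $\mathbb N'$.
\item Under every solution $Q$ starting at a time $s<t$, the process $u(r,X_r)$ is a.s.\ continuous on $(s,t]$, and $u(r,X_r)=\E_Q[f(X_t)\mid\F_r]$ for each $r\in(s,t]$.
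\end{enumerate}
\end{lem}

\begin{proof}
By Hypothesis 2, $\T\varphi=b^2\cdot\nabla\varphi$ defines a bounded operator from $L^2(\R;H^1)$ to $L^2(\R;H^{-1})$. The operator $\T_n\varphi=b^2_n\cdot\nabla\varphi$ is the average, against the mollifier, of the conjugates of $\T$ by space-time translations. Translations are strongly continuous, so $\T_n\to\T$ and $\T_n^*\to\T^*$ strongly. Extend $u_n$ by zero outside $[0,t]$. By \eqref{energy} the $u_n$ are bounded in $L^2(\R;H^1)$, and therefore
\[
(\T-\T_n)u_n\longrightarrow0\quad\text{weakly in }L^2(\R;H^{-1}).
\]

Choose $\mathbb N'$ so that, for all $(f,t)$, $u_n$ converges weakly in $L^2(\R;H^1)$ and $u_n(r)$ converges weakly in $L^2$ for each rational $r<t$. Fix $(f,t)$. By Mazur's lemma there are finite convex combinations
\[
v_j=\sum_n\lambda^j_nu_n,\qquad n\in\mathbb N',\ n\ge j,
\]
with three properties. First, $v_j$ converges strongly in $L^2(\R;H^1)$ and almost everywhere. Second, $v_j(r)$ converges in $L^2$ and almost everywhere for each rational $r<t$. Third,
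\begin{equation}\label{small}
\sum_n\lambda^j_n\|b^1-b^1_n\|_{L^2}+\Big\|\sum_n\lambda^j_n(\T-\T_n)u_n\Big\|_{L^2(\R;H^{-1})}\le4^{-j}.
\end{equation}
Put $u=\limsup_jv_j$ at every point. Then (ii) holds, and (i) follows from \eqref{e1}.

Let $Q$ be a solution and $s<a<t$. Apply (S3) to a test function that equals $v_j$ on $[0,t]\times\R^d$. We find that $v_j(r,X_r)-R^j_r$ is a martingale on $[a,t]$, where
\[
R^j_r=\lim_k\int_a^r\sum_n\lambda_n^j\Big((b^1_k-b^1_n)\cdot\nabla u_n+(\T_k-\T_n)u_n\Big)(\sigma,X_\sigma)\,d\sigma .
\]
We estimate the terms containing $b^1$ by (S1), the Cauchy--Schwarz inequality and \eqref{energy}. We estimate the remaining sum by (S2). Fatou's lemma and \eqref{small} then give
\[
\E_Q\sup_{a\le r\le t}|R^j_r|\le C_{a,f}\,4^{-j}.
\]
Since $v_j(t)=f$,
\[
v_j(r,X_r)=\E_Q[f(X_t)\mid\F_r]+R^j_r-\E_Q[R^j_t\mid\F_r].
\]
The same identity holds with $\F_{r+}$, for right-continuous versions of the martingales. By Doob's maximal inequality and the Borel--Cantelli lemma, the last two terms tend to $0$ uniformly on $[a,t]$, almost surely. Thus the continuous processes $v_j(r,X_r)$ converge uniformly on $[a,t]$, which proves (iii). Condition (S2) was not used if $b^2=0$.
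\end{proof}

Let $\C(s,x)$ be the set of entrance laws for these functions $u^{f,t}$.

\begin{prop}\label{prop:equiv}
For a probability $Q$ on $\Omega$ the following are equivalent:
\begin{enumerate}[(i)]
\item $Q$ is a limit law at $(s,\delta_x)$;
\item $Q$ is a solution from $(s,x)$;
\item $Q\in\C(s,x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{prop:limit} gives (i)$\Rightarrow$(ii), and Lemma \ref{lem:u} gives (ii)$\Rightarrow$(iii).

Assume (iii), and fix a rational $r\in(s,1)$. By \eqref{entr} and Lemma \ref{lem:u}(i), the law $\nu_r$ of $X_r$ has a bounded density. Let $Q^r$ be a limit point of $P^n_{r,\nu_r}$ along $\mathbb N'$. It is a solution starting at time $r$, so it satisfies \eqref{entr} at the rational times greater than $r$. It also satisfies \eqref{entr} at time $r$. Indeed, for $\phi\in C_b(\R^d)$, Lemma \ref{lem:u}(ii) gives
\[
\E_{Q^r}[\phi(X_r)f(X_t)]=\lim\int\phi\,u^{f,t}_n(r)\,d\nu_r=\int\phi\,u^{f,t}(r)\,d\nu_r .
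\]
By observation (1) of Subsection 2.1, $Q^r$ is the law of $X_{\cdot\vee r}$ under $Q$. As $r\downarrow s$ we have $Q^r\to Q$ and $\nu_r\to\delta_x$. A diagonal argument gives (i).
\end{proof}

\begin{proof}[Proof of Theorem II]
By Propositions \ref{prop:limit} and \ref{prop:equiv} and a diagonal argument, (E)(i) holds. Lemma \ref{lem:u}(iii) gives (E)(ii). Assertions (i) and (ii) now follow from Theorem \ref{thm:ext} and Proposition \ref{prop:limit}. If $b^2=0$, the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) of Proposition \ref{prop:equiv} do not use (S2), which proves the last sentence of the theorem.

It remains to prove (iii). We show that at almost every point all solutions leave at an almost diffusive rate, and that at this rate they see the same value of $u^{f,t}$.

\medskip\noindent
\emph{Step 1. The set of starting points.}
Put $h_j=2^{-j}$, $J_j=[s+h_j,s+2h_j]$ and $\Phi=|g|+|G|$. For $0<\theta<1/2$ let
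\[
A_j^\theta(s,x)=\|\Phi\|_{L^2(J_j;L^p(B(x,3h_j^\theta)))}.
\]
For a bounded set $\mathcal K\subset\R^d$, Fubini's theorem and H\"older's inequality give
\[
\int_0^1\!\!\int_{\mathcal K}(A^\theta_j)^2\,dx\,ds\le h_j\,|\mathcal K|^{1-2/p}\,|B(0,3h_j^\theta)|^{2/p}\int_0^1\|\Phi(r)\|_p^2\,dr .
\]
By the Borel--Cantelli lemma, for almost every $(s,x)$ and all rational $\theta\in(0,1/2)$ and $\eps>0$,
\begin{equation}\label{reg1}
A_j^\theta(s,x)=O\big(h_j^{1/2+\theta d/p-\eps}\big).
\end{equation}
By the maximal theorem for parabolic cylinders, for almost every $(s,x)$, all $f\in\D$ and all rational $t>s$,
\begin{equation}\label{reg2}
\int_s^{s+R^2}\!\!\int_{B(x,R)}|\nabla u^{f,t}|^2=O(R^{d+2})\qquad\text{as }R\to0 .
\end{equation}
Fix a point with $s<1$ satisfying \eqref{reg1} and \eqref{reg2}, and a solution $Q$ from it.

\medskip\noindent
\emph{Step 2. For each $\theta<1/2$, a.s.\ $|X_{s+h}-x|\le h^\theta$ for all small $h$.}
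By \eqref{e5} and the Borel--Cantelli lemma this holds for $\theta<\gamma$. Suppose it holds for a rational $\theta\in(0,1/2)$. Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $B(x,2h_j^\theta)$ and supported in $B(x,3h_j^\theta)$. Almost surely, for large $j$, the path stays in the smaller ball during $J_j$. The drift term of $X$ on $J_j$ then coincides with
\[
Y^j_t=\lim_n\int_{s+h_j}^t\big(\chi_jg_n+\dv(\chi_jG_n)\big)(r,X_r)\,dr .
\]
By \eqref{e3} with $m=p$ and by \eqref{reg1},
\[
\E_Q\sup_{t\in J_j}|Y^j_t|\le C\ell(h_j)h_j^{-\frac d{2p}}A^\theta_j=O\big(\ell(h_j)h_j^{\theta'-\eps}\big),
\qquad\text{where }\ \tfrac12-\theta'=\tfrac dp\big(\tfrac12-\theta\big).
\]
The Brownian increments on $J_j$ satisfy the same bound, because $\theta'<1/2$. By the Borel--Cantelli lemma, the oscillation of $X$ on $J_j$ is a.s.\ $O(h_j^{\theta'-2\eps})$. Summing over $j$ proves the claim for every exponent below $\theta'$. As $d/p<1$, iteration proves it for all $\theta<1/2$.

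\medskip\noindent
\emph{Step 3. Uniqueness.}
Let $u=u^{f,t}$ with $t>s$. Fix $\theta$ with $\frac{d+2}{2d+8}<\theta<\frac12$, and put $R=h^\theta$, so that $R^2\ge h$. Let $c(r)$ be the mean of $u(r,\cdot)$ over $B(x,R)$.

For $r\in[s+h/2,s+h]$, the density of $X_r$ has $L^2$ norm at most $Ch^{-d/4}$. Also $\E_Qf(X_t)=\E_Qu(r,X_r)$. For almost every such $r$, Poincar\'e's inequality gives
\[
|\E_Qf(X_t)-c(r)|\le2\|f\|_\infty\,Q\Big(\sup_{s\le\sigma\le s+h}|X_\sigma-x|>R\Big)+Ch^{-d/4}R\,\|\nabla u(r)\|_{L^2(B(x,R))}.
\]
The first term tends to $0$ with $h$, by Step 2. By \eqref{reg2}, the average of the second term over $r$ is
\[
O\big(h^{-d/4-1/2}R^{d/2+2}\big),
\]
which tends to $0$ by the choice of $\theta$. Hence
\[
\E_Qf(X_t)=\lim_{h\to0}\frac2h\int_{s+h/2}^{s+h}c(r)\,dr ,
\]
and the right side does not depend on $Q$. By observation (1), $\C(s,x)$ has one element. The convergence of $P^n_{s,x}$ follows from Theorem I.
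\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\omega,\omega^\perp$ be an orthonormal basis of the plane spanned by $e_1,e_2$. Write $\xi=y\cdot\omega$ and $\eta=y\cdot\omega^\perp$, and let $y''$ denote the remaining $d-2$ coordinates. Given a function $z(t)$ and a cutoff $\chi_t$, put
\begin{equation}\label{stream}
\psi=\dot z(t)\,\eta\,\chi_t\big(y-z(t)\omega\big),\qquad b=\partial_\eta\psi\,\omega-\partial_\xi\psi\,\omega^\perp .
\end{equation}
Then $b=\dv G$ with $G$ antisymmetric and $|G|\le C|\psi|$. In the interior of the region where the translated cutoff equals $1$, we have $b=\dot z(t)\,\omega$. Thus this region is transported rigidly.

\medskip
(i) For a small $\eps>0$ and $k\ge1$ set
\[
t_k=4^{-k},\quad\tau_k=t_k^{1+2\eps},\quad r_k=t_k^{1/2-\eps},\quad\delta_k=t_k^{1/2+\eps/2},\quad\omega_k=\big(\cos\tfrac1k,\sin\tfrac1k,0,\dots,0\big).
\]
Let $\xi_k,\eta_k$ be the coordinates associated with $\omega_k$. On $I_k=[t_k,t_k+\tau_k]$ define $b$ by \eqref{stream} with $\omega=\omega_k$ and $z(t)=\zeta((t-t_k)/\tau_k)$, where $\zeta\in C_c^\infty(0,1)$ and $\zeta(1/2)=1$. Take the cutoff with values in $[0,1]$, equal to $1$ on the core
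\[
\{|\xi_k|\le k^3r_k,\ |\eta_k|\le r_k,\ |y''|\le r_k\},
\]
and supported in $\{|\xi_k|\le2k^3r_k,\ |\eta_k|\le r_k+\delta_k,\ |y''|\le2r_k\}$. At all other times let $b=0$. Then
\[
\|G\|_{L^q(I_k;L^p)}\le Ck^{3/p}\,\tau_k^{1/q-1}\,r_k^{1+d/p}.
\]
As $\eps\to0$, the power of $t_k$ on the right tends to $\frac1q+\frac d{2p}-\frac12>0$. So $G\in\LL$ for small $\eps$.

Suppose that $X$ is continuous, $X_0=0$, and $X$ solves the SDE on $(0,1]$. The driving Brownian motion extends continuously to time $0$, with $W_0=0$. Since $b$ has no $y''$ component, $X''=\sqrt2\,W''$. Almost surely, the following hold for all large $k$.
\begin{enumerate}[(a)]
\item $\sqrt2\,W$ oscillates by less than $r_k/2$ on $[0,2t_k]$, and by less than $\delta_k$ on $I_k$.
\item $\big||\eta_k(X_{t_k})|-r_k\big|>2\delta_k$.
\end{enumerate}
To see (b), note that $b=0$ on $[t_k/2,t_k]$. So $\eta_k(X_{t_k})$ has a density bounded by $Ct_k^{-1/2}$, and $\sum_k\delta_kt_k^{-1/2}<\infty$.

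Suppose first that $|\eta_k(X_{t_k})|<r_k-2\delta_k$. Consider the last time before $t_k$ at which $(t,X_t)$ was in the support of $b$, or time $0$ if there is none. From then on $X$ moved as $\sqrt2\,W$. By (a), the planar part of $X_{t_k}$ is within $3r_k$ of a line $\R\omega_j$ with $j>k$. This line makes an angle at least $1/(k(k+1))$ with $\omega_k$, so
\[
|\xi_k(X_{t_k})|\le Ck^2r_k\le k^3r_k/2 .
\]
Thus $X_{t_k}$ lies in the core, at distance more than $\delta_k$ from its boundary. By (a), $X$ stays in the moving core throughout $I_k$, and therefore
\[
|X_{t_k+\tau_k/2}-X_{t_k}|\ge1-\delta_k .
\]
Since $X$ is continuous at $0$, this case occurs for only finitely many $k$.

So, by (b), $|\eta_k(X_{t_k})|>r_k+2\delta_k$ for all large $k$. By (a), $X$ then avoids the support of $b$ during $I_k$. Hence $X=\sqrt2\,W$ near time $0$, which gives $|X_{t_k}|<r_k/2$ for large $k$. This is a contradiction.

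\medskip
(ii) Use \eqref{stream} with $\omega=e_1$, $z(t)=t^\alpha$ and $\chi_t(y)=\chi(y/t^\theta)$. Here $\alpha<\theta<1/2$, and $\chi$ is smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Then
\[
\|G(t)\|_p\le Ct^{\alpha+\theta-1+\theta d/p},\qquad\|b(t)\|_2^2\le Ct^{2\alpha-2+\theta d}.
\]
For $\alpha$ close to $1/2$ the first bound is uniform in $t$ and the second is integrable. So both hypotheses hold, with $b^2=0$.

Choose $t_0$ so small that $t^\alpha>4t^\theta$ on $(0,t_0]$ and that, with probability at least $3/4$, $\sqrt2\,|W_t|<t^\theta$ on $(0,t_0]$. For $0<s<t_0$ the equation is classical on $[s,1]$, and its solutions are the limits of the mollified ones. With probability at least $3/4$, the solution from $(s,s^\alpha e_1)$ lies in $\overline B(t_0^\alpha e_1,t_0^\theta)$ at time $t_0$. With probability at least $3/4$, the solution from $(s,0)$ lies in the disjoint ball $\overline B(0,t_0^\theta)$. Letting $s\to0$ along a subsequence gives two different limit laws at $(0,\delta_0)$. Both are solutions by Proposition \ref{prop:limit}.
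\end{proof}

\subsection{Proof of the result from Subsection 1.3}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Hypothesis 1 holds with $q$ large. Lemma \ref{lem:est} and Proposition \ref{prop:limit} use only that the $b_n$ are smooth and divergence free, with $g_n\to g$ and $G_n\to G$ in $\LL$. So they apply to the present mollifications. By \eqref{e4}, the limits in (S3) do not depend on which mollification is used.

Let $U^n_\alpha$ be the resolvent of the $n$-th diffusion. Let $f\in C_c^\infty(\R^2)$ and $w=U^n_\alpha f$. Then $\alpha\|w\|_\infty\le\|f\|_\infty$. Since $\dv b_n=0$, also $\alpha\|\nabla w\|_2^2\le\|f\|_2^2$.

By \eqref{nash} and the Markov property, the exit time from a disc $B(x,R)$ has mean at most $CR^2$. Dynkin's formula therefore gives
\[
\osc_{B(x,R)}w\le\osc_{\partial B(x,R)}w+C\|f\|_\infty R^2 .
\]
In polar coordinates, for $0<r<1$,
\[
\int_r^{\sqrt r}\Big(\osc_{\partial B(x,R)}w\Big)^2\frac{dR}R\le C\|\nabla w\|_2^2 .
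\]
Choosing a suitable $R\in(r,\sqrt r)$, we obtain
\[
\osc_{B(x,r)}w\le C_{f,\alpha}\big(\log(1/r)\big)^{-1/2},\qquad0<r<1/2,
\]
uniformly in $n$ and $x$.

By \eqref{e5} and the Markov property, $\E_{P^n_x}|X_t-x|\le C(t^\gamma+t)$. Hence $U^n_\alpha f$ vanishes at infinity uniformly in $n$, and $\sup_n\|\alpha U^n_\alpha f-f\|_\infty\to0$ as $\alpha\to\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence $U^n_\alpha$ converges strongly on $C_0(\R^2)$ for each rational $\alpha>0$. The limits satisfy the resolvent equation, so they have a common range, and this range is dense.

By the Trotter--Kato theorem \cite[Theorem III.4.9]{EN}, the semigroups converge strongly to a Feller semigroup. Together with tightness, this gives convergence of $P^n_x$ for every $x$. The limits are solutions by Proposition \ref{prop:limit}. Under the last assumption of the theorem, any two limiting semigroups, applied to $f\in C_0(\R^2)$, agree almost everywhere. By continuity they agree everywhere.
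\end{proof}

\section{Appendix: smooth divergence-free drifts and measurable selections}

Let $c\in C_b^\infty$ be divergence free, and let $X$ solve \eqref{sde} from $(s,x)$ with drift $c$. For $t>s$, $X_t$ has a smooth positive density $\rho_t$ with Gaussian bounds. The drift drops out of the $L^2$ energy identity, both for the equation and for its adjoint. Nash's inequality \cite{Na} therefore gives
\begin{equation}\label{nash}
\rho_t\le C_d\,(t-s)^{-d/2},
\end{equation}
with a constant that does not depend on $c$. The drift also drops out of the entropy identity: with $\Ent(t)=\int\rho_t\log\rho_t$,
\begin{equation}\label{fisher}
\E\int_a^1|\nabla\log\rho_r|^2(X_r)\,dr=\Ent(a)-\Ent(1),\qquad s<a<1 .
\end{equation}

\begin{lem}\label{lem:LZ}
There is a universal constant $C$ such that, for $F\in C_b^\infty$ and $s<a<a'\le1$,
\[
\E\sup_{a\le t\le a'}\Big|\int_a^t\dv F(r,X_r)\,dr\Big|\le C\big(1+\Ent(a)-\Ent(1)\big)^{1/2}\Big(\E\int_a^{a'}|F|^2(r,X_r)\,dr\Big)^{1/2}.
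\]
\end{lem}

\begin{proof}
By \cite{HP}, the time reversal of $X$ on $[a,a']$ is a diffusion with drift $-c+2\nabla\log\rho$, driven by a Brownian motion $\sqrt2\,\widehat W$. The backward and forward It\^o integrals of $F(r,X_r)$ against $X$ differ by the covariation $2\int\dv F(r,X_r)\,dr$. Insert the two semimartingale decompositions. The terms containing $c$ cancel, and we get
\[
2\int_a^t\dv F(r,X_r)\,dr=-2\int_a^t(F\cdot\nabla\log\rho)(r,X_r)\,dr-\sqrt2\,N_t-\sqrt2\,\widehat N_t .
\]
Here $N_t=\int_a^tF(r,X_r)\cdot dW_r$, and $\widehat N_t$ is the corresponding integral against $\widehat W$ over the reversed interval. Doob's inequality bounds the last two terms. The Cauchy--Schwarz inequality and \eqref{fisher} bound the first.
\end{proof}

\begin{lem}\label{lem:select}
Under {\rm(E)(i)} there is a Borel map that assigns to each $(s,x)$ an extreme point of $\C(s,x)$.
\end{lem}

\begin{proof}
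This is the usual procedure of successive maximization. By (E)(i) and \cite[Lemma 12.1.8]{SV}, $(s,x)\mapsto\C(s,x)$ is a Borel map into the space of nonempty compact sets of probability measures. Let $(\Phi_j)\subset C_b(\Omega)$ separate probability measures. Put $\C_0=\C$, and let $\C_j(s,x)$ be the set of maximizers of $\E_Q\Phi_j$ over $Q\in\C_{j-1}(s,x)$. Each $\C_j$ is Borel by \cite[Lemma 12.1.7]{SV}, and $\C_j(s,x)$ is a compact face of $\C(s,x)$. The intersection of these faces is a single extreme point. It is their limit in the Hausdorff metric, so it is a Borel function of $(s,x)$.
\end{proof}

\end{document}
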